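\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\route}{\operatorname{route}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\LB}{\mathrm{LB}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{Approximate Tree Network Design and Structural Entropy via\\
Hierarchical Clustering with Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given communication demands between $n$ nodes and a bound $\Delta\ge3$, we look
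for a tree on these nodes, of maximum degree at most $\Delta$, that minimizes the
demand-weighted sum of distances. Constant-factor approximations are known when
the demand graph is itself a tree. For general demand graphs we know of no earlier
guarantee better than the trivial $O(\log n)$. We give a deterministic
polynomial-time algorithm whose ratio is $O(1)$ for every unweighted demand graph
and $O(\log\log n/\log\log\log n)$ for arbitrary weights. Neither bound depends on
$\Delta$. We obtain the same two guarantees for minimizing the structural entropy
of a graph, the objective of Li and Pan. Both results go through a hierarchical
clustering problem in which vertices have masses and an edge pays the logarithm of
the relative mass of the cluster in which it is cut. We show that this problem
captures the optimal tree network up to a constant factor, and we give an algorithm
that handles vertices of widely different masses.
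\end{abstract}

\section{Introduction}

In demand-aware network design, the topology of a network is chosen to fit the
traffic that it will carry. Trees are the simplest topologies, since they have the
fewest links and need no routing decisions. Formally, the input is a demand graph
$G=(V,E,w)$ with $n$ vertices and positive rational weights, together with an
integer $\Delta\ge3$. The goal is to find a tree $H$ on $V$, of maximum degree at
most $\Delta$, that minimizes
\begin{equation}\label{eq:route}
\route(H)=\sum_{uv\in E}w_{uv}\,\dist_H(u,v).
\end{equation}
The tree need not be a subgraph of $G$. We call its edges \emph{links}, and each
link has length one. Throughout, $W$ is the total weight of $E$, and logarithms
are to base two.

Every tree costs at least $W$, and a balanced binary tree costs $O(W\log n)$. Hence
an $O(\log n)$-approximation is trivial. To do better, an algorithm has to notice
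when the demands can be served locally. The usual tools for size-bounded graph
partitioning lose up to a logarithmic factor themselves, which is all that there is
to gain.

Our approach is through hierarchical clustering. A \emph{hierarchy} $T$ is a
laminar family of nonempty subsets of $V$, called clusters, that contains $V$ and
all singletons. We write $T[u\lor v]$ for the smallest cluster containing $u$ and
$v$. Given positive vertex masses $\mu$, we define
\begin{equation}\label{eq:cost}
\cost_\mu(T)=\sum_{uv\in E}w_{uv}\log\frac{\mu(T[u\lor v])}{\min\{\mu_u,\mu_v\}}.
\end{equation}
Each logarithm here is at least one. Roughly, it counts the levels that the lighter
endpoint must climb in a mass-balanced tree before it meets the other endpoint.

The same objective appears in network analysis. Let $d_v$ be the weighted degree of
$v$, and let $\vol(C)=\sum_{v\in C}d_v$. For a graph without isolated vertices, the
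\emph{structural entropy} \cite{LP16} of a hierarchy is
\begin{equation}\label{eq:se}
\mathcal H(T)=\sum_{C\in T,\ C\ne V}\frac{w(C,V\setminus C)}{\vol(V)}
\log\frac{\vol(C^-)}{\vol(C)},
\end{equation}
where $C^-$ is the parent of $C$. It measures the number of bits needed to describe
one step of a random walk, if the prefix shared by the addresses of consecutive
vertices is omitted. The minimum lies between $1$ and $\log n$, so an
$O(\log n)$-approximation is again trivial.

\subsection{Related Work}

Without a degree bound, (\ref{eq:route}) is the optimum requirement spanning tree
problem, which Hu \cite{Hu74} solved exactly using Gomory--Hu trees. For binary
trees and weighted demands it is NP-hard \cite{BMPAS24}. If the tree must be a
binary search tree for a given order of $V$, dynamic programming finds the optimum
\cite{SASBHL16}. Khuller, Raghavachari and Young \cite{KRY94} approximate the
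related problem of minimizing the largest load on a link.

The closest work treats demand graphs that are trees. Avin, Mondal and Schmid
\cite{AMS20} gave entropy lower bounds, and designs of constant degree that meet
them up to a constant factor for tree demands. For unweighted tree demands and
$\Delta=3$, Kellerhals, Krebs, Nichterlein and Schmid \cite{KKNS26} gave a
$4$-approximation. Weisbrodt and Werner \cite{WW26} improved this to $8/3$, and gave
a PTAS when Steiner nodes are allowed. For general demand graphs, Figiel, Korhonen,
Olver and Schmid \cite{FKOS23} obtain a constant factor, but their network has
Steiner nodes and need not be a tree. Kullmann et al.\ \cite{KTKKNS26} obtain
$O(\sqrt{\log n}\log\log n)$ for unweighted demands when both the solution and the
benchmark must be caterpillars.

Structural entropy was introduced by Li and Pan \cite{LP16} and is usually minimized
by greedy heuristics; see \cite{Li20}. Pan, Zheng and Fan \cite{PZF21} study it as an
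objective for hierarchical clustering. We know of no earlier sublogarithmic guarantee
for general graphs.

With unit masses, (\ref{eq:cost}) is the generalized cost function of Dasgupta
\cite{Das16} with a logarithmic penalty. Charikar and Chatziafratis \cite{CC17} and
Roy and Pokutta \cite{RP16} describe a hierarchy by one partition for each size
bound. We use this description, and as in \cite{CC17} we charge our cuts to the
individual partitions of the optimum. Finding one such partition is a size-bounded
partitioning problem, with logarithmic approximations in general
\cite{ENRS99,BFKMNNS14}. Random walks avoid the logarithm if the size bound is
relaxed polynomially, but they lose a square root in the conductance
\cite{KL12,OT12}. Our subroutine for a single level combines familiar ingredients:
the flow that certifies a set of minimum ratio \cite{LR04,AL08}, Moser's device of
testing an inequality against a power of its solution \cite{Mos60}, and local search
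with moves similar to those of \cite{BVZ01}.

\subsection{Our results and structure of the paper}

Our main result (Section~\ref{sec:trees}) is a deterministic polynomial-time
algorithm for (\ref{eq:route}). Its ratio is $O(1)$ on unweighted demand graphs and
$O(\log\log n/\log\log\log n)$ on weighted ones, for every $\Delta\ge3$. The
guarantee holds even against trees with Steiner nodes, although our tree has none.
In Section~\ref{sec:entropy} we prove the same two bounds for structural entropy. We
do not obtain a constant factor for arbitrary weights.

Both results follow from an algorithm for (\ref{eq:cost}) with arbitrary masses
(Section~\ref{sec:hc}). It calls a subroutine for partitioning a single level, which
we develop first (Section~\ref{sec:level}). Appendix~\ref{sec:prelim} states the
facts about flows that we use, and Appendix~\ref{sec:omitted} contains two deferred
proofs.

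Two ideas drive the weighted case. The first is the choice of masses: the mass of a
vertex is the \emph{square} of the largest demand incident to it. With this choice,
the optimum of (\ref{eq:cost}) is within a constant factor of the cost of the best
binary tree network. Unit masses can be off by a factor of $\log\log n$
(Remark~\ref{rem:gap}). The second idea concerns the levels. Heavy vertices need a new
partition at every level, and each of these partitions may charge the same light edge
of the optimum again. We limit this by sorting the vertices into nested bands of
masses. Narrowing the bands by a factor $\Lambda$ at a time costs $O(\OPT)$ per stage,
and all repeated charges together cost $O(\Lambda^2\,\OPT)$.

\section{Partitioning a Single Level}\label{sec:level}

In this section we partition a graph into light pieces at a cost within a constant
factor of the optimum. In exchange, the pieces may be polynomially heavier than those
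of the optimum. What matters later is that this slack depends only on a designated
set of heavy vertices, no matter how light the others are.

We are given a graph on a vertex set $X$ with nonnegative rational edge weights $c$,
rational numbers $M>0$ and $k\ge1$, masses $0<\mu_v\le M$, and a set $Z\subseteq X$ of
\emph{terminals}, each of mass at least $M/k$. A set is \emph{admissible} if it
contains no terminal or has mass at most $4k^2M$. Subsets of admissible sets are
admissible. We write $c(A,B)$ for the weight of the edges between $A$ and $B$, and
$\partial(A)=c(A,X\setminus A)$. For a partition $Q$ of $X$, $\cut(Q)$ is the weight
of the edges between different parts.

\subsection{A rooted linear program}

Let $\beta\ge0$ be \emph{prices} on the vertices that vanish outside $Z$. We look for
a light set whose boundary is small compared with its price. For each terminal $z$
with $\beta_z>0$, consider the following system in variables $p_v\in[0,1]$ and
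$f_{uv}=-f_{vu}$:
\begin{align}
&p_z=1,\qquad \sum_v\mu_vp_v\le M,\qquad \sum_v\beta_vp_v\le k\beta_z,
\label{eq:lp1}\\
&|f_{uv}|\le c_{uv}\min\{p_u,p_v\} &&\text{for each edge }uv,\label{eq:lp2}\\
&\sum_vc_{uv}\max\{p_u-p_v,0\}\le\frac{\beta_up_u}{50}+\sum_vf_{uv}
&&\text{for each }u\in X.\label{eq:lp3}
\end{align}
With auxiliary variables for the maxima, this is a linear program of polynomial size.
When $p$ is the indicator of a set, it says that the boundary of the set can be routed
inside the set and absorbed by the prices.

\begin{claim}\label{cl:feasible}
If some set $S$ has $\mu(S)\le M$ and $50\,\partial(S)<\beta(S)$, then the system is
feasible for some $z$.
\end{claim}

\begin{proof}
Replace $S$ by a subset of positive price that minimizes
$\varphi=\partial(S)/\beta(S)$, so that $\varphi<1/50$. For every $A\subseteq S$,
\[
\varphi\,\beta(S\setminus A)\le\partial(S\setminus A)
=\varphi\,\beta(S)-c(A,X\setminus S)+c(A,S\setminus A).
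\]
Therefore $c(A,X\setminus S)-\beta(A)/50\le c(A,S\setminus A)$. By
Lemma~\ref{lem:gale}, there is a flow $f$ inside $S$, with capacities $c$, whose net
outflow at each $u\in S$ is at least $c(u,X\setminus S)-\beta_u/50$. Let $p$ be the
indicator of $S$. Then (\ref{eq:lp2}) and (\ref{eq:lp3}) hold. The set $S$ has at most
$k$ terminals, so (\ref{eq:lp1}) holds if $z$ is the one of highest price.
\end{proof}

\begin{claim}\label{cl:round}
If $(p,f)$ is feasible, then one of the sets $C_\tau=\{v:p_v\ge\tau\}$ satisfies
$\mu(C_\tau)\le4k^2M$ and $8\,\partial(C_\tau)<\beta(C_\tau)$.
\end{claim}

\begin{proof}
Multiply (\ref{eq:lp3}) by $\sqrt{p_u}$ and sum over $u$. Consider an edge $uv$ with
$x=\sqrt{p_u}\ge y=\sqrt{p_v}$. It contributes $c_{uv}\,x(x^2-y^2)$ to the left side.
Its contribution to the right side is $f_{uv}(x-y)\le c_{uv}\,y^2(x-y)$, by
(\ref{eq:lp2}). Moreover,
\[
x(x^2-y^2)-y^2(x-y)=(x-y)(x^2+xy-y^2)\ge(x-y)x^2\ge\frac{x^3-y^3}{3}.
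\]
Writing $N=\sum_v\beta_vp_v^{3/2}$, we conclude that
\[
\sum_{\text{edges }uv}c_{uv}\,\bigl|p_u^{3/2}-p_v^{3/2}\bigr|\le\frac{3N}{50}.
\]
Draw $\tau\in(0,1]$ with density $\frac32\sqrt\tau$. The left side is then
$\mathbb E\,\partial(C_\tau)$, and $N=\mathbb E\,\beta(C_\tau)$. Let
$\tau_0=1/(4k^2)$. By (\ref{eq:lp1}), the thresholds below $\tau_0$ contribute
\[
\sum_v\beta_v\min\{p_v,\tau_0\}^{3/2}\le\sqrt{\tau_0}\sum_v\beta_vp_v
\le\frac{\beta_z}2\le\frac N2
\]
to $N$. Hence some $\tau\ge\tau_0$ has
$\partial(C_\tau)\le\frac6{50}\beta(C_\tau)$. Since $z\in C_\tau$, the price of
$C_\tau$ is positive, so $8\,\partial(C_\tau)<\beta(C_\tau)$. Finally,
$\mu(C_\tau)\le M/\tau\le4k^2M$.
\end{proof}

\subsection{Local search}

The local search will also put prices on non-terminals. One flow computation moves
these prices to the terminals.

\begin{claim}\label{cl:oracle}
Given prices $\alpha\ge0$ on all of $X$, we can in polynomial time either find an
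admissible set $C$ with $4\,\partial(C)<\alpha(C)$, or conclude that
$\alpha(S)\le54\,\partial(S)$ for every $S$ with $\mu(S)\le M$.
\end{claim}

\begin{proof}
Minimize $4\,\partial(A)-\alpha(A)$ over $A\subseteq X\setminus Z$ by a minimum cut
computation. If the minimum is negative, return the minimizer. Otherwise, by
Lemma~\ref{lem:gale}, a flow with capacities $4c$ carries $\alpha_v$ units from each
non-terminal $v$ to the terminals. For $z\in Z$, let $\beta_z$ be $\alpha_z$ plus the
amount delivered to $z$, and let $\beta$ vanish elsewhere. For every set $A$, the
difference $\beta(A)-\alpha(A)$ is the net flow into $A$. Hence
$|\beta(A)-\alpha(A)|\le4\,\partial(A)$.

Solve the system (\ref{eq:lp1})--(\ref{eq:lp3}) for every $z$. If it is feasible for
some $z$, then Claim~\ref{cl:round} gives an admissible $C$ with
$\alpha(C)\ge\beta(C)-4\,\partial(C)>4\,\partial(C)$. Otherwise,
Claim~\ref{cl:feasible} shows that every $S$ with $\mu(S)\le M$ has
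$\alpha(S)\le\beta(S)+4\,\partial(S)\le54\,\partial(S)$.
\end{proof}

\begin{theorem}\label{thm:level}
In deterministic polynomial time we can find a partition $Q$ of $X$ into admissible
sets such that $\cut(Q)\le108\cut(P)$ for every partition $P$ of $X$ into sets of
mass at most $M$.
\end{theorem}

\begin{proof}
Start with the partition $Q$ into singletons, and repeat the following while
$\cut(Q)>0$. Let $a_v$ be the weight of the cut edges at $v$, so that
$a(X)=2\cut(Q)$. Set $\alpha_v=a_v$ if $a_v\ge\cut(Q)/|X|$, and $\alpha_v=0$
otherwise. Then $\alpha(X)\ge\cut(Q)$. Apply Claim~\ref{cl:oracle}. If it finds no
set, we stop, because
\[
\cut(Q)\le\sum_{S\in P}\alpha(S)\le54\sum_{S\in P}\partial(S)=108\cut(P).
\]

If it finds a set $C$, remove the vertices of $C$ from their parts and make $C$ a new
part. All parts remain admissible. Let $I$ and $B$ be the weights of the previously
cut edges that lie inside $C$ and on its boundary, respectively. Then $a(C)=2I+B$, and
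the cut decreases by
\[
I+B-\partial(C)\ge\frac{a(C)}2-\partial(C)\ge\frac{\alpha(C)}4\ge\frac{\cut(Q)}{4|X|}.
\]
The last step uses $\alpha(C)>0$. A nonzero cut is at least the smallest positive edge
weight, so the number of rounds is polynomial in the input size.
\end{proof}

\section{Hierarchical Clustering with Masses}\label{sec:hc}

In this section we approximate (\ref{eq:cost}) for arbitrary masses. Rounding the
masses down to powers of two changes each logarithm in (\ref{eq:cost}) by at most
one, and so changes the cost by a factor of at most two. We therefore assume that
$\mu_v=2^{b_v}$ for an integer $b_v$, the \emph{level} of $v$. For an edge $e=uv$, let
\[
b_e=\min\{b_u,b_v\},\qquad\gamma_e=|b_u-b_v|.
\]
Let $V_t=\{v:b_v\le t\}$, and let $b_{\min}$ and $b_{\max}$ be the extreme levels. Our
ratio will be $O(\kappa(L))$, where
\[
L=\min\{\lceil\log n\rceil,\ b_{\max}-b_{\min}+1\},\qquad
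\kappa(L)=\frac{\log(L+4)}{\log\log(L+4)}.
\]

\subsection{Level systems}

We compare the algorithm with a relaxation in which the partitions at different levels
need not be nested. This freedom is used in Section~\ref{sec:trees}.

\begin{definition}
A \emph{level system} consists of integer lengths $\ell_e\ge1$ for $e\in E$ and, for
each $t\in\mathbb Z$, a partition $P_t$ of $V_t$ into sets of mass at most $2^t$. We
require that both ends of $e$ lie in one part of $P_t$ whenever $t\ge b_e+\ell_e$. Its
cost is $\sum_ew_e\ell_e$, and $\LB_\mu$ denotes the minimum cost of a level system.
\end{definition}

Both ends of $e$ lie in $V_{b_e+\ell_e}$, so $\gamma_e\le\ell_e$.

\begin{claim}\label{cl:lb}
$\LB_\mu\le2\cost_\mu(T)$ for every hierarchy $T$.
\end{claim}

\begin{proof}
Following \cite{CC17}, let $P_t$ consist of the maximal clusters of mass at most
$2^t$. For $e=uv$, let $\ell_e=\lceil\log\mu(T[u\lor v])\rceil-b_e$. This is the
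logarithm in (\ref{eq:cost}) rounded up, and rounding at most doubles it.
\end{proof}

\subsection{The algorithm}

Let $\Lambda=2+\lfloor(\log L)^{1/3}\rfloor$ and $s_j=\Lambda^j$, and let $J\ge0$ be
the least integer with $s_J\ge L$. Choose a shift $\sigma$ uniformly from
$\{0,\dots,s_J-1\}$. For $0\le j\le J$, the \emph{$j$-bands} are the intervals
$[a,a+s_j)$ with $a\equiv\sigma\pmod{s_j}$. A vertex set is \emph{$j$-bounded} if all
its levels lie in one $j$-band $[a,a+s_j)$ and its mass is at most $2^{a+9s_j}$.

The algorithm starts from the single part $V$ and only ever splits parts. Its output
$T$ is the family of all nonempty parts that appear. If an edge $e$ is cut when a part
$X$ is split, we say that $e$ \emph{pays} $\log\mu(X)-b_e$. Thus $\cost_\mu(T)$ is the
weighted sum of the payments. There are four phases.

\begin{enumerate}
\item \textbf{Reduce the number of vertices per part.} Skip this phase if
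$L=\lceil\log n\rceil$. Otherwise let $I\ge1$ be the least integer with
$2^IL\ge\log n$. For $i=I,\dots,1$, split every part by Theorem~\ref{thm:level}, with
$c=w$, with all vertices as terminals, and with
\[
M=2^{b_{\min}+2^iL},\qquad k=2^{2^iL}.
\]

\item \textbf{Separate the widest bands.} While some part meets more than one
$J$-band, split off its vertices in the highest $J$-band that it meets.

\item \textbf{Narrow the bands.} Run stages $j=J,\dots,1$. Write $s=s_j$ and
$g=s_{j-1}$. Stage $j$ treats each part $U$ separately. Let $[a,a+s)$ be the $j$-band
of $U$, and declare all of $U$ \emph{active}. For $t=a+s+g,\ a+s,\ \dots,\ a+g$, in
steps of $g$, perform the following \emph{round}.
\begin{enumerate}
\item Split every active part by Theorem~\ref{thm:level}. Use $M=2^t$ and $k=2^{2g}$,
let the terminals be the vertices of level at least $t-2g$, and use the edge weights
\[
c_e=\begin{cases}9g\,w_e&\text{if }b_e\ge t-g,\\9s\,w_e&\text{otherwise.}\end{cases}
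\]
\item From every active part, split off the vertices of level at least $t-g$ as one
new part. This new part is inactive for the rest of the stage.
\end{enumerate}

\item \textbf{Finish.} Split every part into singletons.
\end{enumerate}

At the start of round $t$, all active vertices have level less than $t$, so the call in
step (a) is legitimate. Note that each round handles the band that it is about to split
off, and also prepares the band below it.

\subsection{Analysis of the algorithm}

Fix a level system $(P_t,\ell)$ of cost $\LB_\mu$. For $X\subseteq V_t$, the
restriction of $P_t$ to $X$ can serve as $P$ in Theorem~\ref{thm:level} with $M=2^t$.
It cuts an edge $e$ only if $\ell_e>t-b_e$.

\begin{claim}\label{cl:phase1}
After Phase 1, every part has at most $2^{8L}$ vertices. The phase costs
$O(\LB_\mu)$.
\end{claim}

\begin{proof}
If the phase is skipped, then $n\le2^L$. Otherwise all levels lie in
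$[b_{\min},b_{\min}+L)$. After step $i$, every part has mass at most
$4k^2M\le2^{b_{\min}+4\cdot2^iL}$. Taking $i=1$ proves the first statement.

Before step $i$, every part has mass at most $2^{b_{\min}+8\cdot2^iL}$. For $i=I$ this
follows from $\mu(V)\le n2^{b_{\min}+L}$. So an edge cut in step $i$ pays at most
$8\cdot2^iL$. The partition $P_t$ with $t=b_{\min}+2^iL$ cuts only edges with
$\ell_e>2^{i-1}L$. By Theorem~\ref{thm:level}, the phase costs at most
\[
108\sum_ew_e\sum_{i:\,2^{i-1}L<\ell_e}8\cdot2^iL\le108\cdot32\sum_ew_e\ell_e.\qedhere
\]
\end{proof}

The ends of $e$ lie in different $j$-bands with probability at most
$\min\{1,\gamma_e/s_j\}$. We will use this in the form
\begin{equation}\label{eq:band}
(9s_j+\gamma_e)\cdot\Pr[\text{the ends of $e$ lie in different $j$-bands}]
\le10\gamma_e\le10\ell_e.
\end{equation}

\begin{claim}\label{cl:phase2}
After Phase 2, every part is $J$-bounded. The expected cost of the phase is at most
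$10\,\LB_\mu$.
\end{claim}

\begin{proof}
A part whose highest band is $[a,a+s_J)$ has mass at most
$2^{8L}2^{a+s_J}\le2^{a+9s_J}$. This gives the first statement. An edge that is cut
when this band is split off has an end of level at least $a$, so it pays at most
$9s_J+\gamma_e$. Now apply (\ref{eq:band}).
\end{proof}

\begin{claim}\label{cl:stage}
If all parts are $j$-bounded before stage $j$, then they are $(j-1)$-bounded after it.
The expected cost of the stage is
\[
O(\LB_\mu)+O(\Lambda^2)\sum_{e:\ \ell_e>s_{j-1}}w_e\,s_{j-1}.
\]
\end{claim}

\begin{proof}
After step (a) of round $t$, Theorem~\ref{thm:level} gives
\begin{equation}\label{eq:small}
\mu(X)\le4\cdot2^{4g}\cdot2^t\le2^{t+6g}\quad
\text{for every active part $X$ with a vertex of level at least $t-2g$.}
\end{equation}
A part created in step (b) therefore lies in the band $[t-g,t)$ and has mass at most
$2^{(t-g)+7g}$. Every vertex is split off in some round, so the first statement
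follows.

Consider an edge cut in step (b). One end has level at least $t-g$, so by
(\ref{eq:small}) the edge pays at most $7g+\gamma_e$. Its ends lie in different
$(j-1)$-bands. By (\ref{eq:band}), all steps (b) together cost at most $10\,\LB_\mu$ in
expectation.

Next consider an edge $e$ cut in step (a). Since $U$ is $j$-bounded, $e$ pays at most
$9s$. If $b_e\ge t-g$, then round $t$ is not the first one, and (\ref{eq:small}) for
round $t+g$ bounds the mass of the part containing $e$ by $2^{t+7g}$. In this case $e$
pays at most $8g$. In both cases the weighted payment is at most $c_e$. Hence step (a)
costs at most $108\sum_ec_e$, where the sum is over the edges inside active parts that
have $\ell_e>t-b_e$.

It remains to add up these charges for a fixed edge $e$. It lies inside an active part
in at most $\Lambda+1$ rounds, and $t>b_e$ in all of them. There are two kinds of
rounds.
\begin{itemize}
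\item At most one round has $t-b_e\le g$. Its $t$ is the smallest integer above $b_e$
that is congruent to $\sigma$ modulo $g$. For this integer, $t-b_e$ is uniform in
$\{1,\dots,g\}$. So $e$ is charged with probability at most $\ell_e/g$, and its
expected contribution to $\sum_ec_e$ is at most $9w_e\ell_e$.
\item In the other rounds $t-b_e>g$, so $e$ is charged only if $\ell_e>g$. These rounds
contribute at most $(\Lambda+1)\cdot9s\,w_e=O(\Lambda^2)\,w_e\,g$ in total.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:hc}
If the masses are powers of two, a hierarchy $T$ with
$\cost_\mu(T)=O(\kappa(L))\cdot\LB_\mu$ can be found in deterministic polynomial time.
For arbitrary positive rational masses, (\ref{eq:cost}) can be approximated within
$O(\log\log n/\log\log\log n)$.
\end{theorem}

\begin{proof}
After Phase 3 all parts are $0$-bounded, so an edge cut in Phase 4 pays at most
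$9\le9\ell_e$. For each edge, the numbers $s_{j-1}$ that are less than $\ell_e$ sum to
at most $2\ell_e$. Claims~\ref{cl:phase1}, \ref{cl:phase2} and \ref{cl:stage} now give
\[
\mathbb E\,\cost_\mu(T)=O(J+\Lambda^2)\cdot\LB_\mu=O(\kappa(L))\cdot\LB_\mu.
\]
There are $s_J\le\Lambda L$ shifts, so we can try them all. For each shift, the
algorithm makes polynomially many calls to Theorem~\ref{thm:level}, on numbers of
polynomial length. The second statement follows from Claim~\ref{cl:lb} and
$L\le\lceil\log n\rceil$.
\end{proof}

\section{Bounded-Degree Tree Networks}\label{sec:trees}

We now relate (\ref{eq:route}) to (\ref{eq:cost}) in both directions. Our benchmark
$\OPT_\Delta$ is the minimum of $\route(H^*)$ over all trees $H^*$ of maximum degree at
most $\Delta$ whose node set \emph{contains} $V$. Clearly $\OPT_\Delta\ge W$. We may
assume that $G$ has no isolated vertices, since these can be attached at the end as a
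path hanging from a leaf. Let $m_v$ be the largest weight of an edge at $v$, and set
\begin{equation}\label{eq:masses}
b_v=2\lceil\log m_v\rceil,\qquad\mu_v=2^{b_v}.
\end{equation}
Note that $\sum_vm_v\le2W$, and that $w_e\le2^{b_e/2}$ for every edge $e$.

\subsection{From trees to level systems}

Fix an optimal tree $H^*$, and let $D_e$ be the distance in $H^*$ between the ends of
$e$. At most $\Delta^r$ nodes are at distance exactly $r$ from a given node, and at most
$2\Delta^r$ are within distance $r$. We first show that edges rarely join very different
levels.

\begin{claim}\label{cl:gaps}
$\sum_ew_e\gamma_e=O(\log\Delta)\cdot\OPT_\Delta$.
\end{claim}

\begin{proof}
If $e=uv$ and $b_u\ge b_v$, then $\gamma_e\le2\log(m_u/w_e)+2$, because $m_v\ge w_e$.
Fix $u$ and an edge $e$ at $u$, and put $x=w_e/m_u\le1$. If $x\ge\Delta^{-4D_e}$, then
$\log(1/x)\le4D_e\log\Delta$. Otherwise $x\log(1/x)\le2\sqrt x\le2\Delta^{-2D_e}$. At
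most $\Delta^r$ edges at $u$ have $D_e=r$, and $\sum_{r\ge1}2\Delta^{-r}\le1$. Therefore
\[
\sum_{e\ni u}w_e\log\frac{m_u}{w_e}\le m_u+4\log\Delta\sum_{e\ni u}w_eD_e.
\]
Summing over $u$ proves the claim.
\end{proof}

\begin{lemma}\label{lem:lower}
For the masses (\ref{eq:masses}), $\LB_\mu=O(\log\Delta)\cdot\OPT_\Delta$.
\end{lemma}

\begin{proof}
Fix $t$, and count only the masses of the nodes in $V_t$. Root $H^*$. While the
component of the root has mass more than $2^t$, take a deepest node in it whose
remaining subtree has mass more than $2^t$, and delete all links at that node. This
breaks the subtree into components of mass at most $2^t$. Each repetition disposes of
mass more than $2^t$ and deletes at most $\Delta$ links. So the set $F_t$ of deleted
links satisfies
\begin{equation}\label{eq:Ft}
|F_t|\le\Delta\,\mu(V_t)\,2^{-t}.
\end{equation}
Let $P_t$ be the partition of $V_t$ given by the components of $H^*-F_t$.

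Let $\theta_e=\gamma_e+8D_e\log\Delta$. Let $I_e$ be the set of integers $i>\theta_e$
such that the path of $e$ in $H^*$ uses a link of $F_{b_e+i}$. This set is finite by
(\ref{eq:Ft}). Define
\[
\ell_e=1+\lfloor\theta_e\rfloor+\sum_{i\in I_e}i.
\]
If $i\ge\ell_e$, then $i>\gamma_e$ and $i\notin I_e$, so both ends of $e$ lie in one
part of $P_{b_e+i}$. Thus we have a level system. By Claim~\ref{cl:gaps}, the terms
$1+\lfloor\theta_e\rfloor$ contribute $O(\log\Delta)\cdot\OPT_\Delta$ to its cost.

To bound the remaining terms, fix $t$, a link of $F_t$, and $i\ge1$. Consider the edges
$e$ with $b_e=t-i$ and $i\in I_e$ whose paths use this link. They have
$D_e<i/(8\log\Delta)$, so each of their ends is within distance $i/(8\log\Delta)-1$ of
the corresponding end of the link. Hence there are at most $(2\cdot2^{i/8}/\Delta)^2$
such edges. Each has weight at most $2^{(t-i)/2}$. Using (\ref{eq:Ft}), we get
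\begin{align*}
\sum_ew_e\sum_{i\in I_e}i
&\le\sum_t|F_t|\sum_{i\ge1}i\cdot\frac{4\cdot2^{i/4}}{\Delta^2}\cdot2^{(t-i)/2}
=O(1)\sum_t\mu(V_t)\,2^{-t/2}\\
&=O(1)\sum_v\mu_v\sum_{t\ge b_v}2^{-t/2}
=O(1)\sum_v2^{b_v/2}=O(W).\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{rem:gap}
The lemma fails for unit masses. There are weighted demand graphs with $\OPT_3=W$ on
which unit masses give $\LB_\mu=\Omega(W\log\log n)$. See Appendix~\ref{sec:omitted}.
\end{remark}

\subsection{From hierarchies to trees}

The other direction holds for all masses. It rests on the finger search bound for the
weighted treaps of Seidel and Aragon \cite{SA96}.

\begin{lemma}\label{lem:upper}
Let $T$ be a hierarchy and let $\mu$ be any positive masses. In deterministic polynomial
time we can find a tree $B$ on $V$ of maximum degree at most $3$ with
$\route(B)\le5\cost_\mu(T)$, and a tree $H$ on $V$ of maximum degree at most $\Delta$
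with $\route(H)\le O(\cost_\mu(T)/\log\Delta)+4W$.
\end{lemma}

\begin{proof}
See Appendix~\ref{sec:omitted}.
\end{proof}

\begin{theorem}\label{thm:trees}
There is a deterministic polynomial-time algorithm that, given $G$ and $\Delta\ge3$,
finds a tree $H$ on $V$ of maximum degree at most $\Delta$ with
\[
\route(H)=O\bigl(\kappa(\log\min\{n,R\})\bigr)\cdot\OPT_\Delta,
\]
where $R$ is the ratio of the largest to the smallest edge weight. The hidden constant
is absolute. In particular, the ratio is $O(1)$ for unweighted demand graphs and
$O(\log\log n/\log\log\log n)$ in general.
\end{theorem}

\begin{proof}
For the masses (\ref{eq:masses}) we have $L\le\min\{\lceil\log n\rceil,\,2\log R+3\}$.
Theorem~\ref{thm:hc} and Lemma~\ref{lem:lower} give a hierarchy of cost
$O(\kappa(L)\log\Delta)\cdot\OPT_\Delta$. Apply Lemma~\ref{lem:upper} and use
$W\le\OPT_\Delta$.
\end{proof}

\section{Structural Entropy}\label{sec:entropy}

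Here we apply the preceding results to (\ref{eq:se}). An edge $uv$ is counted by the
clusters that contain exactly one of its ends. The logarithms along each of these two
chains of clusters telescope, so
\[
\vol(V)\,\mathcal H(T)=\sum_{uv\in E}w_{uv}
\left(\log\frac{\vol(T[u\lor v])}{d_u}+\log\frac{\vol(T[u\lor v])}{d_v}\right).
\]
This lies between $\cost_d(T)$ and $2\cost_d(T)$, where the masses are the degrees. It
is therefore enough to approximate $\cost_d$. The degrees of an unweighted graph can be
very different, so the constant factor needs one more step.

\begin{theorem}
The minimum structural entropy can be approximated in deterministic polynomial time
within $O(\log\log n/\log\log\log n)$ for weighted graphs, and within $O(1)$ for
unweighted simple graphs.
\end{theorem}

\begin{proof}
The first statement follows from Theorem~\ref{thm:hc}. Now let $G$ be unweighted. By
Lemma~\ref{lem:upper}, $\OPT_3\le5\cost_d(T)$ for every $T$. So it suffices to find a
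hierarchy $T$ with $\cost_d(T)=O(\OPT_3)$.

The masses (\ref{eq:masses}) are all equal to one. Theorem~\ref{thm:hc} and
Lemma~\ref{lem:lower} thus give a hierarchy $T_1$ with
$\sum_{uv\in E}\log|T_1[u\lor v]|=O(\OPT_3)$. In a tree of maximum degree $3$, at least
half of the $d_v$ demand neighbors of $v$ are at distance more than $\log_3(d_v/4)$ from
$v$. Hence also $\sum_vd_v\log d_v=O(\OPT_3)$.

Place the vertices at consecutive integers so that the clusters of $T_1$ are intervals.
Let $N=\lceil\log n\rceil$, and let the first position be uniform in
$\{0,\dots,2^N-1\}$. For each dyadic interval $K\subseteq[0,2^{N+1})$ of length $2^i$,
with $i\ge0$, form the set
\[
C_K=\{v\text{ placed in }K:\ d_v\le2^i\}.
\]
The nonempty sets $C_K$ and the singletons form a hierarchy $T$, and
$\vol(C_K)\le4^i$.

For an edge $uv$, let $2^{i_{uv}}$ be the length of the smallest dyadic interval that
contains both ends. The dyadic intervals of length $2^i$ separate $u$ from $v$ with
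probability at most $|T_1[u\lor v]|/2^i$. Therefore
$\mathbb E\,i_{uv}\le\log|T_1[u\lor v]|+3$. Both ends belong to some $C_K$ with
$i=\max\{i_{uv},\lceil\log d_u\rceil,\lceil\log d_v\rceil\}$, so the edge contributes at
most $2i$ to $\cost_d(T)$. Summing over the edges gives
\[
\mathbb E\,\cost_d(T)\le2\sum_{uv\in E}\log|T_1[u\lor v]|+2\sum_vd_v\log d_v+O(W)
=O(\OPT_3).
\]
We try all $2^N$ starting positions and keep the best hierarchy.
\end{proof}

\section{Conclusion and Further Research}

We gave constant-factor approximations for bounded-degree tree network design and for
structural entropy on all unweighted graphs, and
$O(\log\log n/\log\log\log n)$-approximations on weighted graphs. Along the way we
showed that the cost of the best binary tree network is, up to a constant factor, the
optimum of a hierarchical clustering objective with suitable vertex masses.

The main question left open is whether a constant factor is possible for arbitrary
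weights. By Theorem~\ref{thm:hc} and Lemmas~\ref{lem:lower} and \ref{lem:upper}, the
only superconstant loss is the factor $J+\Lambda^2$ from Section~\ref{sec:hc}. Removing
it seems to require a way to reuse the cuts made among light vertices across many levels
of heavy ones.

Our constants are large, and we have not tried to optimize them. It would be useful to
have a combinatorial replacement for the linear program of Section~\ref{sec:level}.
Finally, we would like to know whether similar guarantees are possible when the demands
arrive online and the tree may be changed at a cost.

\appendix

\section{Preliminaries}\label{sec:prelim}

A \emph{flow} in an undirected graph with capacities $c$ assigns numbers
$f_{uv}=-f_{vu}$ to the edges, with $|f_{uv}|\le c_{uv}$. The \emph{net outflow} at $u$
is $\sum_vf_{uv}$. We use two standard forms of the max-flow min-cut theorem.

\begin{lemma}[Gale \cite{Gal57}]\label{lem:gale}
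Consider a graph on a vertex set $X$ with rational capacities, and let $\partial(A)$ be
the capacity of the edges leaving $A$.
\begin{enumerate}
\item If rational numbers $a_u$ satisfy $\sum_{u\in A}a_u\le\partial(A)$ for all
$A\subseteq X$, then some flow has net outflow at least $a_u$ at every $u$.
\item If $Z\subseteq X$ and rational numbers $a_u\ge0$ satisfy
$\sum_{u\in A}a_u\le\partial(A)$ for all $A\subseteq X\setminus Z$, then some flow has
net outflow exactly $a_u$ at every $u\notin Z$ and at most $0$ at every $u\in Z$.
\end{enumerate}
Both flows can be found in polynomial time.
\end{lemma}

\section{Omitted Proofs}\label{sec:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Order $V$ so that the clusters of $T$ are intervals. Give each vertex $v$ an independent
exponential clock of rate $\mu_v$. Build a binary search tree by making the vertex with
the earliest clock the root and recursing on both sides. We count a vertex as its own
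ancestor. Then $z$ is an ancestor of $u$ exactly when $z$ has the earliest clock in the
closed interval between $z$ and $u$.

Fix an edge $uv$ with $u<v$, and let $Y=\mu([u,v])\le\mu(T[u\lor v])$. The distance
between $u$ and $v$ is the number of vertices that are ancestors of exactly one of them.
We count the ancestors $z$ of $u$ that are not ancestors of $v$.
\begin{itemize}
\item There are none with $z\ge v$, and $z=u$ contributes at most one.
\item A vertex $z$ with $u<z<v$ is an ancestor of $u$ with probability
$\mu_z/\mu([u,z])$. These probabilities sum to at most
$\int_{\mu_u}^Ydx/x=\ln(Y/\mu_u)$.
\item A vertex $z<u$ is counted with probability $\mu_z\,h(\mu([z,u)))$, where
$h(x)=\frac1{x+\mu_u}-\frac1{x+Y}$. Since $h$ is positive and decreasing, these
probabilities sum to at most $\int_0^\infty h(x)\,dx=\ln(Y/\mu_u)$.
\end{itemize}
The same count applies with $u$ and $v$ exchanged. So the expected distance is at most
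$2+4\ln(Y/\min\{\mu_u,\mu_v\})$, which is at most five times the logarithm of $uv$ in
(\ref{eq:cost}). Hence the best binary search tree $B$ for this order has
$\route(B)\le5\cost_\mu(T)$.

We can find $B$ by the dynamic program of \cite{SASBHL16}. The subtrees of a search tree
are intervals $K$, and its cost is the sum of $w(K,V\setminus K)$ over these intervals.
So the optimum is $\Phi(V)$, where $\Phi(\emptyset)=0$ and
\[
\Phi(K)=w(K,V\setminus K)+\min_{r\in K}\bigl(\Phi(K_{<r})+\Phi(K_{>r})\bigr).
\]

To build $H$, let $\lambda=\lfloor\log(\Delta+1)\rfloor-1$. Then $\lambda\ge1$ and
$\lambda=\Omega(\log\Delta)$. Mark the vertices whose depth in $B$ is divisible by
$\lambda$, and link every vertex other than the root to its nearest marked proper
ancestor. Each vertex gets at most $2^{\lambda+1}-2\le\Delta-1$ children. Let $x$ be the
lowest common ancestor of $u$ and $v$ in $B$, and let $y$ be the nearest marked ancestor
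of $x$, possibly $x$ itself. In $H$, the vertex $u$ reaches $y$ in at most
$\dist_B(u,x)/\lambda+2$ steps, and similarly for $v$. Thus
$\dist_H(u,v)\le\dist_B(u,v)/\lambda+4$.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:gap}]
Let $G$ be the complete binary tree of height $h$, in which the edge from a vertex of
height $i$ to its parent has weight $2^i$. Then $\OPT_3=W=h2^h$. The weight of a set of
edges is $2^h$ times the expected number of them on a uniformly random root-to-leaf path.

Consider a level system for unit masses, and fix $t\ge0$. Deleting the edges cut by $P_t$
leaves subtrees with at most $2^t$ vertices each. Once the random path enters such a
subtree, it visits a given vertex at relative depth $r$ with probability $2^{-r}$. So it
visits at most $t+1$ vertices of the subtree in expectation. The path has $h+1$ vertices,
so it meets at least $(h+1)/(t+1)$ subtrees in expectation. An edge $e$ is cut by $P_t$
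only if $t<\ell_e$. Therefore
\[
\sum_ew_e\ell_e\ge2^h\sum_{t=0}^h\left(\frac{h+1}{t+1}-1\right)=\Omega(W\log h)
=\Omega(W\log\log n).\qedhere
\]
\end{proof}

\end{document}
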